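\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Finitely presented infinite nilsemigroups of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov-Pogodaev and Kanel-Belov solved a problem of Shevrin and Sapir by constructing an infinite finitely presented semigroup with the identity $x^9=0$. We lower the exponent to the least possible value. There is an infinite finitely presented semigroup with three generators and the identity $x^2=0$, and one with two generators and the identity $x^3=0$. Both have polynomial growth.

The proof uses a system of quadratic relations that simulates itself. It applies to any finite set of identities $w=0$ with avoidable left-hand sides.

We also construct a finitely presented nilsemigroup of unbounded index. These results answer three questions of Shevrin.
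\end{abstract}

\maketitle

Keywords: finitely presented semigroups, nilsemigroups, square-free words, avoidable words.

UDC: 512.53. MSC: 20M05, 68R15.

\tableofcontents

\section{Introduction}

This paper determines the possible numbers of generators and the possible indices of infinite finitely presented nilsemigroups. We prove the following.

\medskip
{\bf Theorem.} {\it
\begin{enumerate}
\item There is an infinite finitely presented semigroup with three generators that satisfies the identity $x^2=0$.
\item There is an infinite finitely presented semigroup with two generators that satisfies the identity $x^3=0$.
\item There is a finitely presented nilsemigroup with two generators that satisfies no identity $x^n=0$.
\end{enumerate}
The semigroups in {\rm(1)} and {\rm(2)} have polynomial growth.}
\medskip

The identities here are consequences of finitely many relations between words in the generators. They are not imposed as axioms.

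Parts (1) and (2) are best possible. A cyclic nilsemigroup is finite, and so is a two-generated semigroup with $x^2=0$, because every binary word of length $4$ contains a square. Hence an infinite finitely presented semigroup with at most $m$ generators and the identity $x^n=0$ exists exactly when $m,n\ge2$ and $(m,n)\ne(2,2)$.

The last section of \cite{IK3} records several questions of L.~N.~Shevrin on infinite finitely presented nilsemigroups. Question~1 asks for the least number of generators when the index is finite. Question~2 asks for the least index. Question~3 asks whether the index is always finite. The answers are $2$, $2$ and no.

On the way we show that finitely many identities $w=0$ can hold in an infinite finitely presented semigroup if and only if all the words $w$ are avoidable (Theorem~\ref{patterns}).

\section{Earlier work}

Infinite finitely \emph{generated} semigroups with $x^2=0$ were obtained from square-free words by Morse and Hedlund \cite{MH}. The first infinite finitely \emph{presented} nilsemigroup is due to Ivanov-Pogodaev and Kanel-Belov \cite{IK1,IK2,IK3}. Its elements encode paths on a family of complexes, and it satisfies $x^9=0$. To our knowledge, no smaller exponent has been published.

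A recent preprint of OpenAI \cite{OA} constructs an infinite-dimensional finitely presented nil algebra. Its relations equate words or declare them zero, so they also define a nilsemigroup, but the main statements of \cite{OA} do not concern the index of that semigroup. In method, \cite{OA} is the work closest to ours. It encodes letters by blocks, simulates relations inside locked regions carrying a head, and rolls back unfinished computations. We use the same general scheme.

Self-simulation goes back to G\'acs \cite{Ga} and to the fixed-point tile sets of Durand, Romashchenko and Shen \cite{DRS}. We replace their program fixed point by the choice of one binary operation on a finite set (Lemma~\ref{self}). The reversible computation in Lemma~\ref{program} is Bennett's \cite{Be}. Theorem~\ref{subst} is an analogue for semigroups of Mozes' theorem on substitution tilings \cite{Mo}.

No theorem from these papers is used below. We need only two facts about words, Lemmas~\ref{brink} and~\ref{avoid}.

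\begin{lemma}[On square-free replacements; \cite{EZ}, after \cite{Br}]\label{brink}
Let $B$ have three letters. There are sets $\mathcal E(b)$, $b\in B$, each consisting of two words of length $18$ over $B$, with the following property. If every letter $b$ of a square-free word is replaced by a word from $\mathcal E(b)$, chosen independently at each place, then the result is square-free.
\end{lemma}

This lemma supplies a square-free sequence and also lets us pass to three generators.

A word \emph{avoids} a word $w$ if none of its factors is obtained from $w$ by substituting nonempty words for the variables. The word $w$ is \emph{avoidable} if infinitely many words over some finite alphabet avoid it. A \emph{uniform substitution} is a morphism $\sigma\colon B^*\to B^*$, with $B$ finite, that sends all letters to words of the same length $q\ge2$.

\begin{lemma}[On avoidable words; \cite{BEM,Zi}, see {\cite[Chapter 3]{Lo}}]\label{avoid}
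For every $n$ there are a uniform substitution $\sigma$ and a letter $b$ such that all the words $\sigma^k(b)$ avoid every avoidable word in at most $n$ variables.
\end{lemma}

This lemma is needed only for Theorem~\ref{patterns}.

A sequence $\mathbf u=(u_n)_{n\in\mathbb Z}$ is a \emph{fixed point} of $\sigma$ if $\sigma(u_m)=u_{qm}\cdots u_{qm+q-1}$ for all $m$. It is then a fixed point of every power of $\sigma$. The next observation is standard.

\begin{lemma}[On fixed points]\label{fixed}
Let $\sigma$ be a uniform substitution. Let $L$ be a set of words that is closed under $\sigma$ and under taking factors, and contains a word of length $2$. Then some power of $\sigma$ has a fixed point all of whose factors lie in $L$.
\end{lemma}

\begin{proof}
Send each two-letter word of $L$ to the two middle letters of its image. This self-map of a finite set has a periodic point $bb'$, of period $e$ say. Then $\sigma^e(b)$ ends with $b$ and $\sigma^e(b')$ begins with $b'$. The words $\sigma^{en}(bb')\in L$, with the second half starting at place $0$, extend one another and define the fixed point.
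\end{proof}

We present semigroups with zero by relations $U=V$ and $U=0$. A word is zero exactly when relations of the first kind transform it into a word containing the left side of a relation of the second kind. In a nilsemigroup the zero is represented by some word $Z$. Writing $Z$ for $0$ and adding $aZ=Za=Z$ for each generator $a$ gives an ordinary finite presentation on the same generators.

\section{The coding}\label{coding}

In this section and the next, $\mathbf u$ is a fixed point of a uniform substitution $\sigma$ over an alphabet $B$.

A letter of our semigroup will be a memory cell, and a block of $N$ letters will store one letter. A head will travel over two adjacent blocks and apply to the two stored letters the same rule that moves the head. To avoid circularity we make our choices in a fixed order. We first write a program that mentions an unspecified operation $*$. Then we choose $N$ and the control symbols, then the set of memory values, and last of all the operation $*$.

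\subsection{The program}
Let $D$ be a finite elementary abelian $2$-group with a further binary operation $*$ and with marked elements $e_{ij}$, where $0\le i\le6$ and $1\le j\le20$. Until Subsection~\ref{letters} these are only symbols.

A \emph{register} holds an element of $D$. A \emph{gate} is the empty instruction or one of the instructions
\[
z\leftarrow z+e_{ij},\qquad z\leftarrow z+x,\qquad z\leftarrow z+(x*y),
\]
where the register $z$ differs from the registers $x,y$. Applying a gate twice changes nothing. The three gates $x\leftarrow x+y$, $y\leftarrow y+x$, $x\leftarrow x+y$ exchange two registers.

Let $X=(s,s',x_1,x_2,x_3,x_4)$, and let $\mu_1,\dots,\mu_{20}$ be the expressions $x_k$ and $x_k*x_l$, where $1\le k,l\le4$. Put
\[
\tau_i(X)=\sum_{j=1}^{20}\bigl((e_{ij}*s)*s'\bigr)*\mu_j\quad(0\le i\le6),\qquad \tau=(\tau_1,\dots,\tau_6).
\]

\begin{lemma}[On the program]\label{program}
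There is a finite sequence of gates $\Pi$, independent of the choice of $D$, $*$ and $e_{ij}$, with six input registers, a flag register and some auxiliary registers, that has the following property. Suppose that the input registers hold $X$, where $\tau(\tau(X))=X$, and that all other registers hold zero. Then after $\Pi$ the input registers hold $\tau(X)$, the flag holds $\tau_0(X)$, and the auxiliary registers hold zero.
\end{lemma}

\begin{proof}
Consider a term $\rho$ built from the inputs and the $e_{ij}$ by means of $+$ and $*$. We claim that some sequence of gates adds $\rho$ to a given non-input register $z$ and restores all other registers, provided enough zero registers are available. For a variable or a constant one gate suffices. For a sum, add the summands in turn. For $\rho'*\rho''$, add $\rho'$ and $\rho''$ to fresh zero registers $z'$ and $z''$, apply $z\leftarrow z+(z'*z'')$, and add $\rho'$ and $\rho''$ to $z'$ and $z''$ again.

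Now add $\tau_0$ to the flag, and add $\tau_1,\dots,\tau_6$ to auxiliary registers $z_1,\dots,z_6$. Exchange these six registers with the inputs. Finally add $\tau_1,\dots,\tau_6$, evaluated at the new inputs, to $z_1,\dots,z_6$. These registers then hold $X+\tau(\tau(X))=0$.
\end{proof}

Replace $\sigma$ by a power whose length $N$ is at least the number of registers of $\Pi$. In particular $N\ge13$. Put $M=2N$.

\subsection{Frames and control words}
A \emph{frame} is a row of cells numbered $0,\dots,M-1$, each with two registers. We place the registers of $\Pi$ in it as follows. Cell $0$ holds $x_1,x_2$, and cell $N$ holds $x_3,x_4$. The first registers of cells $1$ and $N+1$ hold $s$ and $s'$. The other registers of $\Pi$ occupy any of the remaining places.

By exchanges within pairs of adjacent cells we can bring the arguments of a gate into two adjacent cells, and afterwards return them. So we may assume that every gate of $\Pi$ acts within two adjacent cells.

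Choose pairs of cells $P_t=\{p_t,p_t+1\}$ and gates $g_t$ acting within $P_t$, for $1\le t\le T$, such that:
\begin{itemize}
\item $|p_{t+1}-p_t|=1$ for $1\le t<T$;
\item the first $M-1$ values of $p_t$ are $0,1,\dots,M-2$, and so are the last $M-1$ values; these two runs are disjoint and their gates are empty;
\item the nonempty gates $g_t$, in order, form $\Pi$.
\end{itemize}
It is enough to let $p_t$ run back and forth sufficiently many times.

For $1\le t<T$ let $j_t$ be the common cell of $P_t$ and $P_{t+1}$, so that $1\le j_t\le M-2$. The set $C$ of \emph{control symbols} consists of the \emph{idle} symbol $\circ$, the symbols $\ell_j$ and $r_j$ for $0\le j<M$, and the \emph{heads} $h_t$ for $1\le t<T$. The \emph{position} of $\ell_j$ and of $r_j$ is $j$, and that of $h_t$ is $j_t$. Put
\[
Y_t=\begin{cases}
\ell_0\cdots\ell_{j_t-1}\,h_t, & 1\le t\le M-2,\\
\ell_0\cdots\ell_{j_t-1}\,h_t\,r_{j_t+1}\cdots r_{M-1}, & M-1\le t\le T-M+1,\\
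h_t\,r_{j_t+1}\cdots r_{M-1}, & T-M+2\le t\le T-1.
\end{cases}
\]
In these three cases we call $t$, and also $h_t$, \emph{opening}, \emph{full} and \emph{closing}. Write $Y_t$ in the frame with each symbol at its position, and fill the other cells with $\circ$. Call the result $Z_t$, and put $Z_0=Z_T=\circ^M$.

The \emph{initial} symbols are $\circ$, $\ell_0$ and the closing heads. The \emph{final} symbols are $\circ$, $r_{M-1}$ and the opening heads. A pair $cc'$ is \emph{linked} if it is a factor of some $Y_t$. It is \emph{compatible} if it is linked, or if $c$ is final and $c'$ is initial.

\begin{lemma}[On control words]\label{control}
1. The words $Z_{t-1}$ and $Z_t$ agree outside $P_t$.

2. If $t$ is opening or full, the cells of $Y_t$ include $P_1,\dots,P_t$. If $t$ is closing, they include $P_{t+1},\dots,P_T$.

3. Let all adjacent pairs of a word over $C$ be compatible, and cut the word at every pair that is not linked. Each piece is either a single $\circ$ or a sequence of symbols with consecutive positions. A piece of the second kind that contains neither end of the word is one of the $Y_t$.
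\end{lemma}

\begin{proof}
We have $j_t=t$ for opening $t$ and $j_t=p_{t+1}$ for closing $t$. This gives statement 2, and statement 1 for $t=1$ and $t=T$. For the other $t$, the heads of both $Z_{t-1}$ and $Z_t$ lie in $P_t$. The filling to the right of the head changes from $\circ$ to $r$ only at $t=M-1$, when there are no cells to the right of $P_t$. The filling to the left changes from $\ell$ to $\circ$ only at $t=T-M+2$, when there are no cells to the left of $P_t$. This proves statement 1.

Linked pairs have consecutive positions and have the forms $\ell\ell$, $\ell h$, $hr$, $rr$. A piece containing neither end of the word starts with an initial symbol and ends with a final one. If it starts with $\ell_0$, it continues to a head that is not closing. An opening head ends the piece. A full head, like a closing head at the start of a piece, must be followed by symbols $r_j$ up to $r_{M-1}$. This proves statement 3.
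\end{proof}

\subsection{Labels and letters}\label{letters}
A \emph{label} is a pair $\lambda=(i,v)$, where $0\le i<N$ and $v=v_{-4}\cdots v_4$ is a factor of $\mathbf u$ of length $9$. We call $i$ the \emph{address} and $v$ the \emph{upper view}. Number the letters of $\sigma(v_0)$ from $0$. The \emph{view} $\omega(\lambda)$ is the factor of $\sigma(v_{-1}v_0v_1)$ of length $9$ centred at letter number $i$ of $\sigma(v_0)$. It is also a factor of $\mathbf u$.

A pair of labels is \emph{compatible} if it has the form $(i,v)(i+1,v)$, or the form $(N-1,v)(0,v')$ where the last eight letters of $v$ are the first eight letters of $v'$. The \emph{standard labels} are
\[
\lambda_{Nm+i}=(i,\ u_{m-4}\cdots u_{m+4})\qquad(m\in\mathbb Z,\ 0\le i<N).
\]
Consecutive standard labels are compatible, and $\omega(\lambda_n)=u_{n-4}\cdots u_{n+4}$.

A \emph{tag} is a pair consisting of a label and a control symbol. Let $\Sigma$ be the set of tags. We now fix the group $D$, with
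\[
|D|\ge140\,(1+|\Sigma|+|\Sigma|^2).
\]
Choose pairwise distinct elements $e_{ij}$, $e_{ij,s}$, $e_{ij,s,s'}$ of $D$, where $s,s'\in\Sigma$. Also identify $\Sigma$ with an arbitrary subset of $D$ of the same size.

The alphabet of the semigroup is
\[
A=\Sigma\times D\times D.
\]
A letter $(s,x,y)$ is a cell with tag $s$ and \emph{data} $(x,y)$ in its two registers. We identify a pair of letters $(s,x_1,x_2)(s',x_3,x_4)$ with $X=(s,s',x_1,x_2,x_3,x_4)\in D^6$. Let $\pi\colon A\to B$ send a letter to the central letter of its view.

\begin{definition}
A letter $a=(s,x,y)$ is \emph{good} if the following hold.
\begin{itemize}
\item If $a$ is not idle, the position of its control symbol is congruent to its address modulo $N$.
\item If $a$ is idle and has address $1$, then $y=0$, and $x$ is a tag whose view equals the upper view of $a$.
\item If $a$ is idle and has address at least $2$, then $x=y=0$.
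\end{itemize}
A pair of letters is \emph{admissible} if both letters are good, their labels are compatible, and their control symbols are compatible. A finite or infinite word is admissible if all its adjacent pairs are.
\end{definition}

\subsection{Moves and the choice of the operation}
Let $1\le t\le T$. \emph{Step $t$} applies to a pair of letters if the first address is congruent to $p_t$ modulo $N$ and the two control symbols are those of $Z_{t-1}$ on $P_t$. It replaces them by those of $Z_t$ on $P_t$, applies $g_t$ to the four data registers, and keeps the labels. \emph{Reverse step $t$} is the inverse operation. Steps and reverse steps are called \emph{moves}.

At most one move applies to a given pair, and the tags determine which. Indeed, the only moves requiring the controls $\circ\circ$ are step $1$ and reverse step $T$, and they require the different addresses $0$ and $N-2$. Every other move requires exactly one head $h_t$, and is then step $t+1$ or reverse step $t$. Since $P_t\ne P_{t+1}$, one of these two requires the head on the left and the other requires it on the right.

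Let $\iota(X)$ be the result of the move applicable to the pair $X$, and let $\iota(X)=X$ if there is none. Whatever the operation $*$, we have $\iota(\iota(X))=X$.

\begin{lemma}[On self-description]\label{self}
The operation $*$ can be chosen so that for every pair of letters $X$ we have $\tau(X)=\iota(X)$, and $\tau_0(X)=0$ if and only if $X$ is admissible.
\end{lemma}

\begin{proof}
Fix the tags $s,s'$. They determine the tags of $\iota(X)$. They also determine, for each data register of $\iota(X)$, an expression for it of one of the forms
\[
x_k,\qquad x_k+e_{ij},\qquad x_k+x_l,\qquad x_k+(x_l*x_n).
\]
Hence there are functions $F_{ij}\colon\Sigma^2\times D\to D$, for $1\le i\le6$, which \emph{do not depend on $*$} and for which the $i$-th coordinate of $\iota(X)$ equals $\sum_jF_{ij}(s,s',\mu_j)$. Each $F_{ij}(s,s',\cdot)$ is a constant or a translation.

Admissibility does not depend on $*$ either. It is a conjunction of four conditions, the $k$-th of which involves only $s,s',x_k$. Take linearly independent $d_1,\dots,d_4\in D$. When $\mu_j$ is the expression $x_k$, let $F_{0j}(s,s',x_k)$ be $0$ if the $k$-th condition holds and $d_k$ if it fails. For the other $j$ let $F_{0j}=0$. Then $\sum_jF_{0j}(s,s',\mu_j)$ vanishes exactly on the admissible pairs.

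Now define, for $s,s'\in\Sigma$ and $x\in D$,
\[
e_{ij}*s=e_{ij,s},\qquad e_{ij,s}*s'=e_{ij,s,s'},\qquad e_{ij,s,s'}*x=F_{ij}(s,s',x),
\]
and let all other products be $0$. The left factors are distinct, so the definition is consistent. It gives $\tau_i(X)=\sum_jF_{ij}(s,s',\mu_j)$ for all $i$.
\end{proof}

We fix this operation from now on.

\section{Reduction to canonical form}\label{canonic}

Let $S$ be the semigroup with zero generated by $A$, with the following defining relations.

\medskip
{\bf Category 1}: $X=0$ for every pair of letters $X$ that is not admissible.

\medskip
{\bf Category 2}: $X=\iota(X)$ for every pair of letters $X$.

\medskip
There are at most $2|A|^2$ relations. A word is nonzero exactly when all the words obtained from it by moves, including itself, are admissible. Moves preserve length and labels.

\subsection{Blocks}
Cut a word with compatible labels before each letter of address $0$. The parts are its \emph{blocks}. Each block has $N$ letters, except that the first and the last may be shorter.

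Let $a=(s,x,y)$ be a letter with view $v$. Define $\varphi(a)$ to be the word of $N$ idle letters with labels $(0,v),\dots,(N-1,v)$ and data
\[
(x,y),\ (s,0),\ (0,0),\ \dots,\ (0,0).
\]
All its letters are good. Conversely, every admissible block of $N$ idle letters has the form $\varphi(a)$. Extend $\varphi$ to words letter by letter. For a pair $X$, the word $\varphi(X)$ is a frame with $X$ in the input registers and zero in all others.

\begin{lemma}[On simulation]\label{simul}
Let $X$ be a pair of letters. Steps $1,\dots,T$ can be applied in turn to $\varphi(X)$, at the cells $P_1,\dots,P_T$. If $X$ is admissible, the result is $\varphi(\iota(X))$. Otherwise the result contains a letter that is not good. Consequently $\varphi$ induces an endomorphism of $S$.
\end{lemma}

\begin{proof}
By Lemma~\ref{control}(1), the control word passes through $Z_0,\dots,Z_T$ and ends idle. The data are transformed by $\Pi$. By Lemmas~\ref{program} and~\ref{self}, the input registers finally hold $\iota(X)$, the flag holds $\tau_0(X)$, and all other registers hold zero. If $X$ is admissible, this is $\varphi(\iota(X))$, because $\iota$ preserves labels. Otherwise the flag is nonzero, and the idle letter containing it is not good.

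Thus $\varphi(X)=0$ in $S$ when $X$ is not admissible. Further, $\varphi(X)=\varphi(\iota(X))$ in $S$ if one of $X$ and $\iota(X)$ is admissible, and in the remaining case both sides are zero.
\end{proof}

\begin{lemma}[On the canonical form]\label{canon}
Let $W$ be a nonzero word with $b\ge5$ blocks. Then moves transform $W$ into a word $U\varphi(W')V$, where $U$ and $V$ have two blocks each and $W'$ is a nonzero word of length $b-4$.
\end{lemma}

\begin{proof}
Cut the control word of $W$ as in Lemma~\ref{control}(3). Consider a piece $Y_t$ containing neither end of the word. Its letters are good, so their addresses agree with their positions. If $t$ is opening or full, apply reverse steps $t,t-1,\dots,1$. If $t$ is closing, apply steps $t+1,\dots,T$. These moves are available whatever the data are. By Lemma~\ref{control}(2) they involve only the cells of the piece, and they leave all these cells idle. Do this for every such piece.

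Any remaining non-idle letter belongs to a piece containing an end of the word. The positions in such a piece are consecutive, lie in $[0,2N-1]$ and agree with the addresses, so the piece meets at most two blocks. Hence blocks $3,\dots,b-2$ are now idle. The word is still nonzero and therefore admissible, so these blocks form a word $\varphi(W')$. By Lemma~\ref{simul}, $W'\ne0$.
\end{proof}

Let $W$ be a word with compatible labels and $b$ blocks. The upper views of consecutive blocks overlap in eight letters, and together they form a word $\Omega^+(W)$ of length $b+8$. The views of the letters of $W$ likewise form a word $\Omega(W)$ of length $|W|+8$, which has $\pi(W)$ in its centre. By the definition of views, $\Omega(W)$ is a factor of the $\sigma$-image of the central $b+2$ letters of $\Omega^+(W)$.

\begin{lemma}[On views]\label{views}
If $W\ne0$, then $\Omega(W)$ is a factor of $\mathbf u$.
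\end{lemma}

\begin{proof}
We use induction on $|W|$. It suffices to show that the central $b+2$ letters of $\Omega^+(W)$ form a factor of $\mathbf u$. If $b\le4$, they lie within the upper view of the first block. If $b\ge5$, take $W'$ from Lemma~\ref{canon}. The views of its letters are the upper views of blocks $3,\dots,b-2$ of $W$. So $\Omega(W')$ consists of the central $b+4$ letters of $\Omega^+(W)$, and it is a factor of $\mathbf u$ by induction.
\end{proof}

The reduction ignores two blocks at each end of the word, but the views cover those blocks. This is why nothing is lost in the exponent.

\subsection{Words that do not reduce to zero}
Let $\eta=(\eta_n)_{n\in\mathbb Z}$ be an infinite word with the standard labels. Place $\varphi(\eta_m)$ at the places $Nm,\dots,Nm+N-1$. Then $\varphi(\eta)$ also has the standard labels. Any two consecutive blocks of $\varphi(\eta)$ form a frame.

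\begin{definition}
A \emph{zone} is a frame together with a time $t$, where $1\le t<T$. It occupies the cells of $Y_t$ in that frame. A \emph{state over $\eta$} is a word obtained from $\varphi(\eta)$ as follows. Choose finitely many zones occupying disjoint sets of cells, and write the corresponding word $Y_t$ in each. In each zone whose time $t$ is full, also apply $g_1,\dots,g_t$ to the data.
\end{definition}

Every state is admissible. Indeed, its labels are standard, and its control word is a concatenation of symbols $\circ$ and words $Y_t$. Its non-idle letters have the correct addresses, and its idle letters are those of $\varphi(\eta)$.

\begin{lemma}[On moves in a state]\label{state}
Let $\zeta'$ be obtained by one move from a state $\zeta$ over $\eta$.

1. If $\zeta$ has no zones, then $\zeta'$ is a state over $\eta$.

2. If all words obtained from $\eta$ by at most one move are admissible, then $\zeta'$ is a state over one of those words.
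\end{lemma}

\begin{proof}
A move on two idle letters creates a zone with time $1$ or $T-1$ on these letters and does not change the data. This proves statement 1.

Any other move involves the head $h_t$ of some zone. It is step $t+1$ or reverse step $t$ in the frame of that zone, so it changes the time of the zone by one. The zone disappears if the time becomes $0$ or $T$. Only an idle cell can join the zone, so the zones remain disjoint.

If both times are full, the data change as the definition of a state requires. Otherwise the gate is empty and the data do not change. This also agrees with the definition, except at the passage between the last full time $T-M+1$ and the first closing time.

At that passage let the frame come from the pair $X$ of $\eta$, and let $\eta'$ be $\eta$ with this pair replaced by $\iota(X)$. By hypothesis $X$ and $\iota(X)$ are admissible. So by Lemma~\ref{simul}, $\Pi$ takes the data of $\varphi(X)$ to those of $\varphi(\iota(X))$, and the data of $\varphi(\iota(X))$ to those of $\varphi(X)$.

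If the move goes forward, the frame holds the data of $\varphi(\iota(X))$, as a closing zone over $\eta'$ requires. If the move goes backward, the frame holds the data of $\varphi(X)$. These are the result of applying $\Pi$ to $\varphi(\iota(X))$, as a zone of time $T-M+1$ over $\eta'$ requires. In both cases all other zones occupy cells outside the frame, where $\varphi(\eta)$ and $\varphi(\eta')$ agree. Hence $\zeta'$ is a state over $\eta'$.
\end{proof}

\begin{lemma}[On an infinite nonzero word]\label{nonzero}
There is an infinite word $\xi$ with $\pi(\xi)=\mathbf u$ all of whose finite factors are nonzero in $S$.
\end{lemma}

\begin{proof}
Let $\xi_n$ be the idle letter with label $\lambda_n$ and data $\delta_n$, where
\[
\delta_0=(0,0),\qquad \delta_{Nm}=\delta_m,\qquad \delta_{Nm+1}=\bigl((\lambda_m,\circ),0\bigr),
\]
and $\delta_n=(0,0)$ for all other $n$. Then $\varphi(\xi)=\xi$ and $\pi(\xi)=\mathbf u$. In particular, $\xi$ is a state over itself with no zones.

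We show by induction on $k$ that every word obtained from $\xi$ by at most $k$ moves is admissible. For $k=0$ this holds because $\xi$ is a state. Assume it for $k$, and perform $k+1$ moves. By Lemma~\ref{state}(1), the first move gives a state over $\xi$.

Suppose that after $j$ moves, where $1\le j\le k$, we have a state over a word $\eta$ that is at most $j-1$ moves from $\xi$. The induction hypothesis allows us to apply Lemma~\ref{state}(2) to $\eta$. So after $j+1$ moves we have a state over a word at most $j$ moves from $\xi$. Thus the last word is a state, and it is admissible.

Moves in a finite factor of $\xi$ are moves in $\xi$, so no finite factor is zero.
\end{proof}

\begin{theorem}\label{subst}
Let $\mathbf u$ be a fixed point of a uniform substitution over $B$. There are a finite alphabet $A$, a map $\pi\colon A\to B$, and a semigroup $S$ with zero, defined on $A$ by finitely many relations of the forms $a_1a_2=a_3a_4$ and $a_1a_2=0$, such that the $\pi$-images of the nonzero words are exactly the factors of $\mathbf u$. The semigroup $S$ is infinite and has polynomial growth.
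\end{theorem}

\begin{proof}
The statement about images follows from Lemmas~\ref{views} and~\ref{nonzero}. Nonzero words of different lengths are different elements, so $S$ is infinite.

Let $\nu(n)$ be the number of nonzero elements of length at most $n$. Each of them has length at most $4N$, or equals $U\varphi(W')V$ with $|U|,|V|\le2N$ and $|W'|\le n/N$. Since $\varphi$ is an endomorphism, $\nu(n)\le c\,(1+\nu(n/N))$ for a constant $c$. Hence $\nu$ is bounded by a polynomial.
\end{proof}

\begin{theorem}\label{patterns}
There is an infinite finitely presented semigroup satisfying the identities $w_1=0,\dots,w_r=0$ if and only if all the words $w_i$ are avoidable.
\end{theorem}

\begin{proof}
Such a semigroup has arbitrarily long nonzero words in its generators, and they avoid every $w_i$.

Conversely, apply Lemma~\ref{fixed} to the set of factors of the words $\sigma^k(b)$ from Lemma~\ref{avoid}. We obtain a fixed point $\mathbf u$ that avoids every $w_i$. Let $S$ be given by Theorem~\ref{subst}. A nonzero value of $w_i$ in $S$ would project to a value of $w_i$ occurring in $\mathbf u$, which is impossible.
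\end{proof}

\section{Reducing the number of generators}

Now let $B$ have three letters, and choose $\sigma(b)\in\mathcal E(b)$ as in Lemma~\ref{brink}. By Lemma~\ref{fixed}, a power of $\sigma$ has a square-free fixed point $\mathbf u$. From here on, $S$ is the semigroup constructed from this $\mathbf u$. It satisfies $x^2=0$, and a little more is true.

\begin{lemma}[On periods]\label{period}
A word over $A$ with period $p\ge2$ and length at least $2p-1$ is zero in $S$.
\end{lemma}

\begin{proof}
Suppose that such a word $W$ is nonzero. Since $|W|>p$, the word $\Omega(W)$ also has period $p$. Its length exceeds $2p$, so it contains a square. This contradicts Lemma~\ref{views}.
\end{proof}

\begin{lemma}[On three generators]\label{three}
There is an infinite finitely presented semigroup $S_3$, generated by $B$, that has polynomial growth and satisfies $x^2=0$.
\end{lemma}

\begin{proof}
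Let $\mathcal E^k(b)$ be the set of words obtained from $b$ by $k$ rounds of the replacement in Lemma~\ref{brink}. These words have length $K=18^k$, and there are at least $2^k$ of them. For large $k$ we can therefore choose pairwise distinct \emph{code words} $\psi(a)\in\mathcal E^k(\pi(a))$, $a\in A$. Extend $\psi$ to words. If $\pi(W)$ is square-free, then so is $\psi(W)$. In particular this holds for every nonzero $W$.

For nonzero $W$, code words occur in $\psi(W)$ only at multiples of $K$. Otherwise some $\psi(a'')$ would equal $PQ$, where $P$ is a nonempty suffix of $\psi(a)$, $Q$ is a nonempty prefix of $\psi(a')$, and $aa'$ is a factor of $W$. Then $\psi(aa'')$ contains $PP$ and $\psi(a''a')$ contains $QQ$. This forces $\pi(a)=\pi(a'')=\pi(a')$, although $\pi(W)$ is square-free.

Define $S_3$ by the $\psi$-images of the relations of $S$, together with the relations $Z=0$ for all words $Z$ of length at most $4K$ that are not factors of any $\psi(W)$ with $W\ne0$. Then $\psi$ induces a homomorphism $S\to S_3$.

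If $W\ne0$, every occurrence of a word $\psi(X)$ in $\psi(W)$ comes from an occurrence of $X$ in $W$. So the set of words $\psi(W)$ with $W\ne0$ is closed under the relations between words, and none of its members contains the left side of a zero relation. These words are therefore nonzero, and $S_3$ is infinite.

Let $Z$ be a nonzero word of length at least $4K$. In each of its factors of length $4K$, the code words start exactly at those places of one residue class modulo $K$ where there is room for them. Two such factors that start at adjacent places share an occurrence of a code word, so the class is the same throughout. Hence
\[
Z=P\psi(W)Q,\qquad |P|,|Q|<K,
\]
and $Z$ contains no other occurrences of code words. Here $W\ne0$. This decomposition shows that $S_3$ has polynomial growth.

Finally, suppose that $UU\ne0$. If $|U|\le2K$, then $UU$ is a factor of a square-free word $\psi(W)$, which is impossible. So $|U|>2K$, and $UU=P\psi(W)Q$ as above. The first copy of $U$ contains a code word, and that code word occurs again $|U|$ places later. Thus $|U|=pK$ with $p\ge3$. The nonzero word $W$ then has period $p$ and length at least $2p-1$, contrary to Lemma~\ref{period}.
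\end{proof}

To pass to two generators we use the classical code that turns ternary square-free words into binary cube-free words.

\begin{lemma}[On two generators]\label{two}
Let $H$ be a semigroup with zero, finitely presented on $m$ generators. There is a finitely presented semigroup $H'$ with zero, on two generators, with the following properties.

1. If $H$ is infinite, or nil, or of polynomial growth, then so is $H'$.

2. If $H$ satisfies $x^n=0$, then $H'$ satisfies $x^{\max(n+1,m)}=0$.

3. If $H'$ satisfies $x^n=0$, then so does $H$.
\end{lemma}

\begin{proof}
Send the generators $c_0,\dots,c_{m-1}$ of $H$ to the words $\kappa(c_i)=\alpha\beta^i$. Define $H'$ on $\alpha,\beta$ by the relation $\beta^m=0$, the relation $\kappa(U)\alpha=\kappa(V)\alpha$ for each relation $U=V$ of $H$, and the relation $\kappa(U)\alpha=0$ for each relation $U=0$ of $H$.

Occurrences of $\kappa(U)\alpha$ in $\kappa(W)\alpha$ correspond exactly to occurrences of $U$ in $W$, and $\beta^m$ does not occur in $\kappa(W)\alpha$. So $W\mapsto\kappa(W)\alpha$ is a well-defined injection $H\to H'$ that sends zero to zero. This proves statement 3 and the assertion about infiniteness. Every nonzero word of $H'$ has the form $\beta^i$ or $\beta^i\kappa(W)\alpha\beta^j$, with $i,j<m$ and $W$ possibly empty. This proves the assertion about growth.

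If a word $Z$ does not contain $\alpha$, then $Z^m=0$. Otherwise write $Z=\beta^i\alpha Z_1$. Either $Z^2=0$, or $\alpha Z_1\beta^i=\kappa(W)$ for some $W$. In the second case $Z^{n+1}$ contains $\kappa(W^n)\alpha$, so $W^n=0$ implies $Z^{n+1}=0$. This proves the remaining assertions.
\end{proof}

\section{A nilsemigroup of unbounded index}

We separate words of $S$ by a new letter $\#$ and let each of them carry particles. Along a chain of such words the number of particles can be raised by one at each link, so a long chain of short words overflows.

The generators of $S_\infty$ are $\#$ and the pairs $(a,y)$, where $a\in A$ and $y\in\{o,f,k,\bar o,\bar f,\bar k\}$. We think of $o$ as an empty place, of $f$ as a free particle, and of $k$ as a particle that has absorbed a particle from the next word. The symbols $o,\bar o$ are of one \emph{kind}, and the other four are of another.

The relations of $S$ are imposed on the first components, with the second components arbitrary and unchanged. The following relations are imposed on the second components, with the first components arbitrary and unchanged. In them $y$ and $y'$ are unbarred symbols.
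\begin{enumerate}
\item[(a)] $yy'=y'y$.
\item[(b)] $z\,y\,z'=z\,\bar y\,z'$, where $z$ is $\#$ or a barred symbol of the same kind as $y$, and $z'$ is $\#$ or unbarred.
\item[(c)] $f\#f=k\#o$.
\item[(d)] $\bar o\,o\,\#=\bar o\,f\,\#$.
\item[(e)] $z\bar y=0$, unless $z$ is $\#$ or a barred symbol of the same kind as $y$.
\item[(f)] $\bar f\#=\bar k\#=\#\#=\#y\#=0$.
\end{enumerate}

A \emph{segment} is the part of a word between two consecutive letters $\#$. We number the segments from the left, starting with $1$. Let $f_i$ and $k_i$ be the numbers of symbols $f$ and $k$ in segment $i$, barred or not.

\begin{lemma}[On overflow]\label{overflow}
If a nonzero word has $n$ segments, then for every $i<n$ segment $i$ has length greater than $i$. Consequently $S_\infty$ is a nilsemigroup.
\end{lemma}

\begin{proof}
By (e), the barred symbols of a segment form a prefix of a single kind. By (b) we can remove all these bars, and we can then bar any prefix of a single kind. By (f), every segment has length at least $2$. Every segment also has an empty place, since otherwise we could bar all of it and apply (f). The same holds in every word equal to ours.

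Using (a) to arrange the symbols, we can therefore perform the following operations.
\begin{itemize}
\item If $f_i,f_{i+1}\ge1$, \emph{bind}: by (c), decrease $f_i$ and $f_{i+1}$ by one and increase $k_i$ by one.
\item If $k_i\ge1$ and $i<n$, \emph{unbind}: this is the inverse operation, and it uses an empty place in segment $i+1$.
\item If $f_i=k_i=0$, \emph{create}: bar all of segment $i$ except its last place, apply (d), and remove the bars. Now $f_i=1$.
\end{itemize}

Unbind until $k_1=\dots=k_{n-1}=0$. Creating a particle if necessary, we get $f_1\ge1$. Suppose that $f_i\ge i$, that $i+1<n$, and that $f_{i+1}=d\le i$. Bind $d$ times, create a particle in the now empty segment $i+1$, and unbind $d$ times. This increases $f_{i+1}$ by one and restores all other counts. Repeating this, we reach $f_i\ge i$ for all $i<n$. Each segment still has an empty place, so the first statement follows.

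If $W$ does not contain $\#$, then $W^2=0$ by the relations of $S$. If $W$ contains $\#$, then $W^{|W|+2}$ has more than $|W|$ segments, all shorter than $W$. It is zero by the first statement.
\end{proof}

\begin{lemma}[On large nonzero powers]\label{powers}
For every $n$ there is a word whose $n$-th power is nonzero in $S_\infty$.
\end{lemma}

\begin{proof}
Take a nonzero word $w$ of $S$ of length $m>n$, and give its letters the second component $o$. Consider all words $\#w_1\#\cdots\#w_n\#$ such that, for each $i$:
\begin{itemize}
\item the first components of $w_i$ form a word equal to $w$ in $S$;
\item the barred symbols of $w_i$ form a prefix of a single kind;
\item the number $c_i=f_i+k_i+k_{i-1}$ is at most $i$, where $k_0=0$.
\end{itemize}
The word $(\#w)^n\#$ is one of them.

The relations between words preserve the first two conditions, and all of them except (d) preserve every $c_i$. Suppose that (d) is applied in segment $i$. Then all places of that segment except the last carry $\bar o$. Only $c_i$ changes, and afterwards $c_i\le1+k_{i-1}\le i$, because $k_0=0$ and $k_{i-1}\le c_{i-1}$ for $i>1$. So our set of words is closed under these relations.

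No zero relation applies to a word of the set. Given the first two conditions and $m\ge2$, only $\bar f\#$ and $\bar k\#$ need checking. Either would mean that some segment holds $m>n$ particles, contrary to the third condition. Hence $(\#w)^n\ne0$.
\end{proof}

We can now prove the theorem stated in the introduction.

\begin{theorem}
There are infinite finitely presented semigroups of polynomial growth with three generators and the identity $x^2=0$, and with two generators and the identity $x^3=0$. There is also a two-generated finitely presented nilsemigroup of unbounded index.
\end{theorem}

\begin{proof}
The first semigroup is $S_3$ from Lemma~\ref{three}. The second is obtained from $S_3$ by Lemma~\ref{two}, with $m=3$ and $n=2$. By Lemmas~\ref{overflow} and~\ref{powers}, $S_\infty$ is a nilsemigroup of unbounded index. Applying Lemma~\ref{two} to it gives the third semigroup.
\end{proof}

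\section{Further questions and remarks}

Our presentations can be written down effectively, but they are very large, and we have not tried to shorten them.

\medskip
{\bf Question 1.} {\it How few defining relations can an infinite semigroup with the identity $x^2=0$ have?}
\medskip

The proof of Theorem~\ref{subst} gives only a crude bound on the degree of growth. In particular, it does not settle the question in \cite{IK3} about Gelfand--Kirillov dimension $2.5$.

\medskip
{\bf Question 2.} {\it What is the slowest possible growth of an infinite finitely presented nilsemigroup?}
\medskip

Theorem~\ref{patterns} treats identities of the form $w=0$. One may ask the same for arbitrary identities.

\medskip
{\bf Question 3.} {\it Let a finitely based variety of nilsemigroups fail to be locally finite. Must it contain an infinite semigroup that is finitely presented in the class of all semigroups?}

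\end{document}
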